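\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{los}{Lemma on the spectrum}
\newtheorem{lemma}{Lemma}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}

\title[Sharp asymptotics across critical levels]{Sharp asymptotics of the positive spectrum of a periodic Sturm--Liouville problem across the critical levels of the weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the periodic eigenvalues of $u''+\lambda^2(g(x)-a)u=0$, uniformly in $a<\max g$. We assume only that $g\in C^s$, $s>2$, and that every critical point of $g$ has order less than $s$. We prove a quantization condition with exact numbering of the eigenvalues and find the optimal order of its remainder for every smoothness and every order of degeneracy. If $g$ has just two critical points, both nondegenerate, the condition is Popov's formula for the passage from the definite to the indefinite problem. That formula therefore needs no evenness assumption, and its remainder has order $\lambda^{1-s/2}$ for $2<s<4$ and $\lambda^{-1}\ln\lambda$ for $s\ge4$.
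\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the problem
\begin{equation}\label{main}
u''+\lambda^2(g(x)-a)u=0,\qquad u(x+2\pi)=u(x),
\end{equation}
with a real $2\pi$-periodic function $g$. Put $a_1=\max g$ and $a_2=\min g$. The problem is definite for $a<a_2$ and indefinite for $a_2<a<a_1$. Turning points merge whenever $a$ passes a critical value of $g$, and we want asymptotics of the positive eigenvalues that remain valid there.

Popov \cite{P} considered $g\in C^6$ with exactly two critical points, both nondegenerate. He assumed that $g$ is even about each of them, that $a_2>0$, and that a continuation $g(ix)$ with certain properties exists. Using Olver's approximations \cite{O1}, he proved that for $0\le a<a_1$ the eigenvalues of large index form two branches $\lambda=\lambda_\pm(a,p)$ with
\begin{gather}
\lambda F(a)=2\pi p+H_\pm(b)+R_\pm,\qquad F(a)=\int_0^{2\pi}\sqrt{(g-a)_+}\,dx,\label{pop}\\
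H_\pm(b)=\pm\arctan \ee^{\pi b}+b\ln|b|-b-\arg\Gamma(\tfrac12+ib).\label{H}
\end{gather}
Here $b$ is comparable to $\lambda(a-a_2)$, and we take the continuous branch of the argument that vanishes at $b=0$. His remainder is $O(\lambda^{-2/3}\ln\lambda)$ for $a\ge a_2$ and $O(\lambda^{-1/2}(\ln\lambda)^{1/2})$ for $a<a_2$.

In semiclassical terms, a minimum of $g$ is the top of a barrier. For analytic or smooth potentials, nondegenerate barriers were treated by M\"arz \cite{M}, by Bleher \cite{B} and, to all orders and with several barriers, by Colin de Verdi\`ere and Parisse \cite{CP}. For a $C^\infty$ Morse function, formula \eqref{pop} without evenness can be extracted from such rules, together with its logarithmic correction, and we do not claim that case as new. Normal forms at degenerate singularities in the smooth category are given in \cite{C}. Estimates uniform down to the bottom of a single nondegenerate well, which corresponds to $a\to a_1$, were obtained in \cite{KS} and, with remainder $O(\lambda^{-1})$ for $C^5$ potentials, in \cite{DMY}.

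Our aim is to find the true size of the remainder, with no restriction on the symmetry of $g$ or on the number and finite orders of its critical points. If $g\in C^s$ and $m<s$ is the largest of these orders, the uniform remainder turns out to be
\[
\lambda^{1-s/2}\ \ (m=2,\ s<4),\qquad \lambda^{-1}\ln\lambda\ \ (m=2,\ s\ge4),\qquad \lambda^{-\frac{2\min(s-m,1)}{m+2}}\ \ (m\ge3),
\]
and each of these orders is attained.

We use the method of comparison equations of Langer and Olver \cite{L,O1,O2}. The errors are estimated by deforming the equation to its model and differentiating the Pr\"ufer phase, so that only upper bounds for solutions are needed. The eigenvalues are then located by the rotation number \cite{JM} and the extreme displacements of a circle map, as in \cite{Z}. This avoids the nearly double root of the characteristic determinant, which costs a square root in \cite{P}.

Throughout, $C$ and the constants in $O(\cdot)$, $\asymp$ and $\lambda\gg1$ depend only on $g$ and $s$. For $s=j+\beta$ with $j$ an integer and $0<\beta\le1$, we write $C^s$ for $C^{j,\beta}$. A point is \emph{allowed} if $g>a$ there and \emph{forbidden} if $g<a$.

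\section{Statement of the results}

Let $s>2$. We write $g\in\mathcal G^s$ if $g\in C^s$ and at every critical point $c$ some derivative of positive order less than $s$ is nonzero. The least such order is $m_c$, and $\kappa_c=|g^{(m_c)}(c)|/m_c!$. There are then finitely many critical points on a period. Every nonconstant real-analytic $g$ belongs to $\mathcal G^s$ for large $s$. Put
\begin{gather*}
\sigma_c=\begin{cases}\min(s-2,2),&m_c=2,\\ \min(s-m_c,1),&m_c\ge3,\end{cases}\qquad
\nu_c=\frac{2\sigma_c}{m_c+2}\le1,\qquad \nu=\min_c\nu_c,\\
b_c=\tfrac12\lambda\,\kappa_c^{-1/m_c}\,|a-g(c)|^{1/2+1/m_c}\sgn(a-g(c)).
\end{gather*}
The remainder is measured by $\eps=\lambda^{-\nu}$ if $s\le5/2$, and otherwise by
\begin{equation}\label{eps}
\eps=\frac1\lambda+\sum_c\lambda^{-\nu_c}(1+|b_c|)^{\nu_c-1}
+\sum_{\substack{c\text{ a minimum}\\ \nu_c=1}}\frac1\lambda\ln^+\frac{\lambda}{1+|b_c|}.
\end{equation}

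\emph{Numbering.} Let $\mu_0<\mu_1\le\mu_2<\dots$ be the periodic eigenvalues of $-\lambda^{-2}d^2/dx^2+a-g$. Each decreases strictly in $\lambda$ and tends to $a-a_1<0$. As $\lambda\to0$, $\mu_n\to+\infty$ for $n\ge1$, while $\mu_0\to a-\bar g$, where $\bar g$ is the mean of $g$. So the positive spectrum of \eqref{main} consists of the unique zeros $\lambda_n$ of the $\mu_n$, with $\lambda_0$ present only for $a>\bar g$. We set
\[
\lambda_-(a,p)=\lambda_{2p-1},\qquad \lambda_+(a,p)=\lambda_{2p}.
\]
Their eigenfunctions have $2p$ zeros on a period, by the oscillation theorem for Hill's equation \cite{MW}; see also \cite{Co}.

\emph{Model functions.} For a real solution of $w''+Qw=0$ and a positive function $k$, define the amplitude $r$ and the continuous phase $\theta$ by
\[
w'/\sqrt k+i\sqrt k\,w=r\ee^{i\theta}.
\]
The position of $\theta$ relative to multiples of $\pi/2$ does not depend on $k$. Unless stated otherwise, we evaluate $r$ and $\theta$ at points where $Q>0$ with $k=\sqrt Q$. Consider
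\begin{equation}\label{model}
w''+(y^m-E)w=0,\qquad b=\tfrac12|E|^{1/2+1/m}\sgn E.
\end{equation}

For even $m$ put $\phi_\pm=\lim_{y\to\pm\infty}\bigl(\theta(y)-\int_0^y\sqrt{(z^m-E)_+}\,dz\bigr)$. The map $A_b:\phi_-\mapsto\phi_+$ is an increasing homeomorphism of $\mathbb R$ commuting with translation by $\pi$. Let $H_\od(b)=-2\phi_+$ for the odd solution, $\theta(0)=0$, and $H_\ev(b)=\pi-2\phi_+$ for the even solution, $\theta(0)=\pi/2$. Denote the larger of these numbers by $H_+(b)$ and the smaller by $H_-(b)$.

For odd $m$ take the solution decaying at $-\infty$, with $0<\theta<\pi/2$ there, and define $K(b)$ by
\[
\lim_{y\to+\infty}\Bigl(\theta(y)-\int_{-\infty}^y\sqrt{(z^m-E)_+}\,dz\Bigr)=\frac\pi4-K(b).
\]

Finally, for even $m$ let $E_0<E_1<\dots$ be the eigenvalues of $-d^2/dy^2+y^m$ on $\mathbb R$, and $\tau_n=\int\sqrt{(E_n-y^m)_+}\,dy$. Let $\Theta$ be the piecewise linear function with $\Theta(0)=0$ and $\Theta(\tau_n)=\pi(n+\frac12)$. For $m=2$ it is the identity.

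\emph{The quantization condition.} Let $c_1<\dots<c_N$ be the local minima of $g$ on a period, and $c_{N+1}=c_1+2\pi$. For a minimum $c$ put $\hat c=c$, with one exception. If $m_c=2$, $s>3$ and $0\le g(c)-a\le e_0$, where $e_0>0$ is small and fixed, put
\begin{equation}\label{chat}
\hat c=c-\frac{2g'''(c)}{9g''(c)^2}\,(a-g(c)).
\end{equation}
The \emph{cell} $(c_j,c_{j+1})$ contains one maximum; let $\Theta_j$ correspond to its order. Define
\[
F_j=\int_{\hat c_j}^{\hat c_{j+1}}\sqrt{(g-a)_+}\,dx,\qquad \Phi_j=\Theta_j(\lambda F_j)-\sum_cK(b_c),
\]
where the sum is over the critical points of odd order in the cell. Each model function is taken with the order of its point. With $A_j=A_{b_{c_j}}$ and $T_\tau(\phi)=\phi+\tau$, put
\[
M_\eta=T_{\Phi_N+\eta}\circ A_N\circ\dots\circ T_{\Phi_1+\eta}\circ A_1 .
\]
Since $M_\eta(\phi)-\eta$ is nondecreasing in $\eta$, the equations
\[
\min_\phi\,(M_\eta(\phi)-\phi)=2\pi p,\qquad \max_\phi\,(M_\eta(\phi)-\phi)=2\pi p
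\]
have unique roots, denoted by $\eta_+$ and $\eta_-$ respectively. The quantization condition is $\eta_\pm=0$.

\begin{theorem}
Let $g\in\mathcal G^s$, $a<a_1$ and $\lambda=\lambda_\pm(a,p)\gg1$; the index $p$ need not be large.
\begin{enumerate}
\item We have $\eta_\pm=O(\eps)$. In particular, uniformly in $a$ and $p$,
\begin{equation}\label{unif}
\eta_\pm=O(\lambda^{-\nu})\ \text{ if }\nu<1,\qquad \eta_\pm=O(\lambda^{-1}\ln\lambda)\ \text{ if }\nu=1.
\end{equation}
For $N=1$ this reads $\Theta_1(\lambda F(a))=2\pi p+H_\pm(b_{c_1})+\sum_cK(b_c)+O(\eps)$.
\item Suppose that $g$ has exactly two critical points, both nondegenerate, and put $g_j=g^{(j)}(c_1)$. Then \eqref{pop}, \eqref{H} hold with $b=\lambda(a-a_2)/\sqrt{2g_2}$. The remainder $R_\pm=-\eta_\pm$ is $O(\lambda^{1-s/2})$ for $s<4$ and $O(\lambda^{-1}\ln\lambda)$ for $s\ge4$. If $s>4$, then
\begin{equation}\label{third}
R_\pm=\frac{\sqrt2\,(9g_2g_4-7g_3^2)}{576\,g_2^{5/2}}\cdot\frac1\lambda\ln^+\frac{\lambda}{1+|b|}+O\Bigl(\frac1\lambda\Bigr).
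\end{equation}
For $p\ge1$, the same statements hold with $b$ evaluated at $\lambda_p^0=2\pi p/F(a)$.
\item For every integer $m\ge2$ and every $s>m$ there is $g\in\mathcal G^s$ with $\max m_c=m$ for which $O$ cannot be replaced by $o$ in \eqref{unif}. For $m=2$ one can take $g$ even, with two critical points.
\end{enumerate}
\end{theorem}

The theorem rests on a comparison of rotation numbers. Put $\rot(\lambda,a)=\lim\theta(2\pi n)/n$ for a solution of the differential equation in \eqref{main}, and $\rot M=\lim M^n(0)/n$.

\begin{los}
For $g\in\mathcal G^s$, $a<a_1$ and all $\lambda\gg1$,
\[
\rot M_{-C\eps}\le\rot(\lambda,a)\le\rot M_{C\eps}.
\]
\end{los}

We record the properties of the model functions that will be used. Their defining limits are locally uniform in $E$ (Lemma~\ref{wkb} below), so they are continuous in $b$. The classical Liouville--Green and Airy approximations \cite[Chs.~6, 11]{O2} give $K=0$ for $m=1$, and
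\begin{equation}\label{cl}
\begin{gathered}
H_\ev,\ H_\od=O(|b|^{-1})\quad(b\to-\infty),\qquad
H_\ev,\ -H_\od=\tfrac\pi2+O(b^{-1})\quad(b\to+\infty),\\
K(b)=O(|b|^{-1}),\qquad \tau_n=\pi(n+\tfrac12)+O(n^{-1}).
\end{gathered}
\end{equation}
Hence $\Theta$ is bi-Lipschitz and $\Theta(\tau)=\tau+O(1/\tau)$.

Put $\bar H=(H_\ev+H_\od)/2$ and $\omega=(H_\ev-H_\od)/2$. The limiting phases of the even and odd solutions differ by $\pi/2-\omega$, so $|\omega|<\pi/2$. Any real solution has limiting complex amplitudes $z_\pm=iu_1\ee^{\mp iH_\ev/2}+u_2\ee^{\mp iH_\od/2}$, with $u_1,u_2$ real and $\arg z_\pm=\phi_\pm$. We have $\ee^{i\bar H}z_+\bar z_-=u_1^2\ee^{-i\omega}+u_2^2\ee^{i\omega}$ and $\operatorname{Re}z_+z_-=u_2^2-u_1^2$. Thus the graph of $A_b$ is
\begin{equation}\label{graph}
\phi_+-\phi_-=-\bar H+\arcsin\bigl(\sin\omega\,\cos(\phi_++\phi_-)\bigr).
\end{equation}
In particular, $A_b(\phi)-\phi$ has minimum $-H_+$ and maximum $-H_-$.

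For $E=0$ the two solutions are multiples of $\sqrt y\,J_{\mp1/(m+2)}\bigl(\frac2{m+2}y^{1+m/2}\bigr)$, whence
\begin{equation}\label{om}
\omega(0)=\pi m/(2m+4)>0.
\end{equation}
For $m=2$ they are multiples of $W(b,-\sqrt2y)\pm W(b,\sqrt2y)$, where $W$ is Weber's function. Its asymptotics \cite[\S12.14]{DLMF} show that $H_\ev$ and $H_\od$ equal the two expressions \eqref{H} modulo $2\pi$. Continuity and the limit $b\to-\infty$ give exact equality.

\section{Reduction to the model equations}\label{red}

Fix a level $a_*$ and a point $c$ with $g(c)=a_*$, and let $a$ be close to $a_*$. If $c$ is critical, put $m=m_c$ and $\sigma=\sigma_c$. Otherwise move $c$ to the nearby zero of $g-a$, and put $m=1$, $\sigma=\min(s-1,2)$. With $\alpha=\min(s-2,1)$ we have in all cases
\[
2+\alpha\le m+\sigma\le s,\qquad \sigma\le1+\alpha .
\]
Translate $c$ to $0$, absorb the leading Taylor coefficient in $\lambda^2$, and for odd $m$ reflect so that $g$ increases. On $|x|\le\delta$ the equation becomes $u''+\lambda^2qu=0$, where
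\[
q=q_0+\varsigma\gamma x^{m+1}+f,\qquad q_0=\varsigma(x^m-e).
\]
Here $\varsigma=-1$ at a maximum and $\varsigma=1$ otherwise, $e=0$ if $m=1$, and $\gamma=0$ if $\sigma\le1$. With $L_0=|e|^{1/m}$, Taylor's formula gives
\begin{equation}\label{ord}
\|f(\rho\,\cdot)\|_{C^{2+\alpha}[-1,1]}\le C\rho^{m+\sigma}\qquad(L_0\le\rho\le2\delta).
\end{equation}
The constant does not depend on $\delta$. We fix $\delta$ small and then take $L_0\le\delta/20$.

We first remove $\gamma$. If $\sigma>1$, then $m\le2$, and we substitute
\begin{equation}\label{Pmap}
x=P(y)=y+v(y),\qquad v=-\gamma(y^2+2e)/(m+4),\qquad u=\sqrt{P'}\,\tilde u .
\end{equation}
The coefficient becomes $\lambda^2P'^2q(P)+\frac12\{P,y\}$, and the Schwarzian derivative $\{P,y\}$ is bounded. Since $\varsigma\gamma y^{m+1}+vq_0'+2v'q_0=0$, we have $P'^2q(P)=q_0+f$ with a new $f$ satisfying \eqref{ord}. The point $y=0$ is the point \eqref{chat}. We again write $x$ for $y$ and $q$ for $q_0+f$.

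At a maximum we only need $e>0$. There we change $e$ so that $\int\sqrt{(q_0)_+}=\int\sqrt{q_+}$. The change is $O(L_0^{m+\sigma})$, so \eqref{ord} is preserved.

By \eqref{ord}, the zeros $x_*$ of $q$ correspond to the zeros $\zeta_*$ of $q_0$, and $x_*-\zeta_*=O(L_0^{1+\sigma})$. On each allowed interval, and up to distance $L_0/2$ beyond the zeros bounding it, define $\zeta(x)$ by
\begin{equation}\label{liou}
\int_{\zeta_*}^{\zeta}\sqrt{|q_0|}=\int_{x_*}^x\sqrt{|q|}.
\end{equation}
Here $x_*$ is a bounding zero; if there are no zeros, take $x_*=\zeta_*=0$. At a maximum the two choices of $x_*$ agree, because the actions are equal.

\begin{lemma}\label{map}
Let $\rho=|x|+L_0$, and let $d$ be the distance from $x$ to the zeros of $q$, or $d=\rho$ if there are none. Then
\[
|(\zeta-x)^{(j)}|\le C\rho^{1+\sigma-j}\quad(j=0,1,2),\qquad |\zeta'''|\le C\rho^{\sigma-2}(\rho/d)^{1-\alpha}.
\]
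\end{lemma}

\begin{proof}
Suppose first that $e\ne0$ and $|x-x_*|\le L_0/2$. Rescale by $L_0$, and translate the zero of each function to the origin. After a reflection if necessary, $q=y\tilde q$ and $q_0=y\tilde q_0$ on $|y|\le\frac12$, with $\tilde q,\tilde q_0\ge1/C$ and $\|q-q_0\|_{C^{2+\alpha}}\le CL_0^\sigma$.

Let $X$ be the algebra of functions $G$ with absolutely continuous derivative and finite norm $\|G\|_{C^1}+\sup|y|^{1-\alpha}|G''|$. The identity $(G/y)''=(y^2G''-2yG'+2G)/y^3$ and Taylor's formula give $\|\tilde q-\tilde q_0\|_X\le CL_0^\sigma$. The Langer variable $\xi$, defined by $\xi\xi'^2=q$ and $\xi(0)=0$, satisfies
\[
\xi'=\sqrt{\tilde q}\,\Bigl(\frac32\int_0^1\sqrt{z\,\tilde q(zy)}\,dz\Bigr)^{-1/3}.
\]
The averaging operator in this formula is bounded on $X$, and composition with a smooth function is locally Lipschitz on $X$. Hence $\|\xi'-\xi_0'\|_X\le CL_0^\sigma$, where $\xi_0$ is the Langer variable of $q_0$. Since $\xi_0$ is a fixed smooth diffeomorphism and $\zeta=\xi_0^{-1}\circ\xi$, we get $\|\zeta'-1\|_X\le CL_0^\sigma$. This is the assertion near $x_*$.

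Elsewhere write \eqref{liou} as $S_0(\zeta)=S(x)$. There $S_0'\asymp\rho^{m/2}$ and $S_0^{(j)}=O(\rho^{m/2+1-j})$. By \eqref{ord} and the first part,
\[
(S-S_0)^{(j)}=O(\rho^{m/2+1+\sigma-j})\qquad(0\le j\le3).
\]
Rescaling by $\rho$ and composing with $S_0^{-1}$ finishes the proof.
\end{proof}

Introduce the scales
\[
h=\lambda^{-2/(m+2)},\qquad L=\max(L_0,h),\qquad B=\lambda L^{1+m/2}\ge1,\qquad \ell=LB^{-2/3}\le h.
\]
At a critical point, $B\asymp1+|b_c|$ and $L^\sigma=(B/\lambda)^{\nu_c}$.

Now replace $\zeta$ by $x+\chi\cdot(\zeta-x)$, where $\chi$ is a smooth cutoff on the scale $L$, chosen as follows.
\begin{itemize}
\item If $L_0\ge h$, then $\chi=1$ within $L/4$ of the allowed set, and $\chi=0$ at distances at least $L/2$ from it.
\item If $L_0<h$, then $\chi=1$ on the allowed part of $|x|\ge4h$, and $\chi=0$ on $|x|\le3h$ and on the forbidden set.
\end{itemize}
The new map is a diffeomorphism of the whole interval. The substitution $u=\zeta'^{-1/2}w(\zeta)$ gives
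\begin{equation}\label{psi}
w''+(Q_0+\psi)w=0,\qquad Q_0=\lambda^2q_0(\zeta),\qquad
\psi=\lambda^2\Bigl(\frac q{\zeta'^2}-q_0(\zeta)\Bigr)+\frac{\{P,x\}-\{\zeta,x\}}{2\zeta'^2}.
\end{equation}
From now on $\rho=|\zeta|+L$, and $d$ is the distance from $\zeta$ to the zeros of $q_0$. We put $d=\rho$ if there are no zeros or if $L_0<h$. With $Z=\{\chi\ne1\}$, Lemma~\ref{map} yields
\begin{equation}\label{psib}
|\psi|\le C\rho^{\sigma-2}(\rho/d)^{1-\alpha}+C\lambda^2\rho^{m+\sigma}\mathbf 1_Z .
\end{equation}

At an allowed end of the interval, the substitutions preserve the action and change the phase by $O(1/\lambda)$. If the left end is forbidden and $uu'\ge0$ there, the Riccati equation gives $u'/u\ge\lambda/C$ at $x=-\delta/2$. Hence $ww'>0$ at that point, and we move the end to it. A forbidden right end is treated symmetrically.

\section{The equation for the phase}

If $Q=k^2+V$, then
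\begin{equation}\label{pr}
\theta'=k+\frac{k'}{2k}\sin2\theta+\frac Vk\sin^2\theta,\qquad
(\ln r)'=-\frac{k'}{2k}\cos2\theta-\frac V{2k}\sin2\theta .
\end{equation}
Phases of different solutions keep their order. A phase crosses multiples of $\pi$ only upwards, and on a forbidden interval it cannot leave $[0,\pi/2]$. If $Q$ depends on a parameter and $k$ does not, then differentiation in the parameter gives
\begin{equation}\label{var}
(r^2\dot\theta)'=(\dot ww'-w\dot w')'=\dot Qw^2 .
\end{equation}

\begin{lemma}\label{wkb}
On an interval put $\beta=k'/k^2$ and $\mathcal E=\sup|\beta|+\operatorname{Var}\beta+\int(k\beta^2+|V|/k)$. If $\mathcal E\le C$, the increments of $\theta-\int k$ and of $\ln r$ are $O(\mathcal E)$. For any $G$ of bounded variation,
\begin{equation}\label{osc}
\Bigl|\int kG\ee^{2i\theta}\Bigr|\le C\Bigl(\sup|G|+\operatorname{Var}G+\int|G|\,(k|\beta|+|V|/k)\Bigr).
\end{equation}
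\end{lemma}

\begin{proof}
Substitute $k=\theta'+O(k|\beta|+|V|/k)$ and integrate by parts to get \eqref{osc}. Then apply \eqref{osc} with $G=\beta$ in \eqref{pr}.
\end{proof}

Return to \eqref{psi} and take $k^2=\max(Q_0,\ell^{-2})$. Let $\mathcal F=\{Q_0<-\ell^{-2}\}$, and let $D$ be the distance to the complement $\mathcal F^c$ of $\mathcal F$ in our interval.

\begin{lemma}\label{apr}
Let $w$ be a real solution of $w''+(Q_0+t\psi)w=0$, $0\le t\le1$. Suppose that the outward derivative of $w^2$ is nonpositive at each forbidden end. Suppose also that $r\le1$ at the allowed ends or, in the case of a maximum, at $\zeta=0$. Then
\begin{equation}\label{wb}
w^2\le C/k\ \text{ on }\mathcal F^c,\qquad w^2\le C\ell\,\ee^{-D/\ell}\ \text{ on }\mathcal F,\qquad \int|\psi|w^2\le C\eps .
\end{equation}
\end{lemma}

\begin{proof}
With $y=\zeta/L$ we have $Q_0=\varsigma B^2L^{-2}(y^m-\hat e)$, where either $|\hat e|=1$, or $|\hat e|<1$ and $B=1$. This formula and the choice of $\chi$ show the following.
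\begin{itemize}
\item The layer $\{|Q_0|\le\ell^{-2}\}$ has length $O(\ell)$, and $d\ge\ell/C$ on $\mathcal F$.
\item The set $Z\cap\mathcal F^c$ lies in $|\zeta|\le CL$ and is empty for large $B$.
\item On $Z\cap\mathcal F$ we have $|q_0|\ge\rho^m/C$ and $D\ge\rho/C-C\ell$.
\end{itemize}

On $\mathcal F^c$ we have $Ck\ge BL^{-1}(d/L+B^{-2/3})^{1/2}$ for $|\zeta|\le5L$, and $k\asymp\lambda|\zeta|^{m/2}$ for $|\zeta|\ge5L$. So \eqref{psib} gives
\begin{equation}\label{L1}
\int_{\mathcal F^c}\frac{|\psi|}k\le\frac{CL^\sigma}B\int_0^6\frac{z^{\alpha-1}\,dz}{(z+B^{-2/3})^{1/2}}+\frac C\lambda\int_L^1z^{\sigma-2-m/2}\,dz,
\end{equation}
with the last term absent at a maximum. If $s>5/2$, the first integral is bounded, and \eqref{L1} is $O(\eps)$ by \eqref{eps}; for $m=1$ it is $O(1/\lambda)$. If $s\le5/2$, the first integral is $O(B^{1/3})$. Then \eqref{L1} is $O(\lambda^{-2/3})$ for $m=1$ and $O(\lambda^{-\nu}B^{\nu-2/3})$ for $m=2$. Both are $O(\eps)$, because $\nu\le1/4$.

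Apply Lemma~\ref{wkb} on the components of $\mathcal F^c$, with $V=Q_0-k^2+t\psi$. By \eqref{L1} and the length of the layer, $\int|V|/k\le C$. In the layer $\beta=0$. Outside it $|y^m-\hat e|\ge B^{-2/3}$ and
\[
|\beta|=\frac{m|y|^{m-1}}{2B\,|y^m-\hat e|^{3/2}}\le C,\qquad
\int k\beta^2\,d\zeta\le\frac CB\int\frac{y^{2m-2}\,dy}{|y^m-\hat e|^{5/2}}\le C .
\]
Also, $\beta$ has boundedly many intervals of monotonicity. So $\mathcal E\le C$. Each component contains a point where $r\le1$, and the first bound in \eqref{wb} follows.

On $\mathcal F$ the first term of \eqref{psib} is at most $C\rho^\sigma d^{-2}\le C\delta^\sigma\ell^{-2}$, and the second is at most $C\delta^\sigma|Q_0|$. Thus $|\psi|\le|Q_0|/2$ and $(w^2)''\ge w^2/\ell^2$. At the interior boundary points of $\mathcal F$ we already know that $w^2\le C\ell$. Comparison with a hyperbolic cosine, using the condition at forbidden ends, gives the second bound.

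Since $\sigma\le1+\alpha$, the two terms of \eqref{psib} contribute to $\int_{\mathcal F}|\psi|w^2$ at most
\[
CL^{\sigma-1-\alpha}\ell^{1+\alpha}=CL^\sigma B^{-2(1+\alpha)/3}\qquad\text{and}\qquad CL^\sigma B^2\exp(-B^{2/3}/C).
\]
These are $O(L^\sigma/B)$ for $s>5/2$ and always $O(L^\sigma B^{-2/3})$. Together with \eqref{L1}, this proves the third bound.
\end{proof}

\section{Proof of the lemma on the spectrum}

In \S\S\ref{smin}--\ref{smax} we work on the interval of \S\ref{red}.

\subsection{Passage through a minimum}\label{smin}
For a solution of the original equation put $\phi_\pm=\theta(\pm\delta)-\lambda\int_{\hat c}^{\pm\delta}\sqrt{q_+}$. We claim that
\begin{equation}\label{cmin}
A_{b_c}(\phi_--C\eps)-C\eps\le\phi_+\le A_{b_c}(\phi_-+C\eps)+C\eps .
\end{equation}
Up to $O(1/\lambda)$, the numbers $\phi_\pm$ are the values of $\theta-\int_0^\zeta\sqrt{(Q_0)_+}$ at the ends for equation \eqref{psi}. Define them in this way for the coefficient $Q_0+t\psi$.

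For each $t$, the map $\phi_-\mapsto\phi_+$ is an increasing diffeomorphism. We can therefore vary the solution smoothly with $t$ so that $\phi_++\phi_-$ stays fixed. If $r_\pm$ are the amplitudes at the ends, \eqref{var} and Lemma~\ref{apr} give
\begin{equation}\label{dot}
\dot\phi_+=-\dot\phi_-=\frac{\int\psi w^2}{r_+^2+r_-^2}=O(\eps).
\end{equation}
At $t=0$ the equation is \eqref{model} in the variable $\zeta/h$. By Lemma~\ref{wkb}, moving the ends to infinity changes $\phi_\pm$ by $O(1/\lambda)$. This proves \eqref{cmin}.

\subsection{Passage through a point of odd order}\label{sodd}
Let $m\ge1$ be odd. We claim that $\theta(-\delta)\in[0,\pi/2]$ implies
\begin{equation}\label{codd}
\theta(\delta)=\lambda\int_{-\delta}^\delta\sqrt{q_+}+\frac\pi4-K(b_c)+O(\eps).
\end{equation}
Keep the data at the forbidden end fixed as $t$ varies. By \eqref{var} and Lemma~\ref{apr}, the phase at the allowed end has derivative $r_+^{-2}\int\psi w^2=O(\eps)$.

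At $t=0$, compare $w$ with the model solution decaying at $-\infty$, both normalized by $r_+=1$. By \eqref{wb} and the equation, both solutions and their derivatives are $O(\lambda^{-1})$ near the forbidden end. So is their Wronskian, which is, up to sign, the sine of their phase difference at the allowed end. This holds for every initial phase in $[0,\pi/2]$, and that interval contains the initial phase of the decaying solution. By continuity, the phase difference itself is $O(1/\lambda)$. Lemma~\ref{wkb} on the remaining half-line now gives \eqref{codd}.

\subsection{Passage through a maximum}\label{smax}
Put $\tau=\lambda\int\sqrt{q_+}$. We claim that for $n\ge0$
\begin{equation}\label{cmax}
\begin{aligned}
\tau\ge\tau_n+C\eps,\quad\theta(-\delta)\ge0\quad&\Longrightarrow\quad\theta(\delta)\ge(n+1)\pi,\\
\tau\le\tau_n-C\eps,\quad\theta(-\delta)\le\tfrac\pi2\quad&\Longrightarrow\quad\theta(\delta)\le n\pi+\tfrac\pi2 .
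\end{aligned}
\end{equation}
By Sturm comparison we may assume $\tau\ge\tau_0/2$. Then $L_0\asymp L$, $\tau\asymp B$ and $k(0)\asymp B/L$.

Let $\vartheta$ be the phase at $0$ of the solution of $w''+Q_0w=0$ decaying at $-\infty$. By the argument of \S\ref{sodd}, a solution of \eqref{psi} with phase in $[0,\pi/2]$ at the left end has phase $\vartheta+O(\eps)$ at $0$. By symmetry, a solution with phase in $[-\pi/2,0]$ at the right end has phase $-\vartheta+O(\eps)$ at $0$.

Now vary $e$ in the model, keeping $k(0)$ fixed. Then $\vartheta$ increases, and $2\vartheta=(n+1)\pi$ exactly when $\tau=\tau_n$. While $\tau$ changes by at most $\tau_0/4$, we have
\[
\int_{-L/2}^0w^2\ge r(0)^2L^2/(CB).
\]
For large $B$ this follows from Lemma~\ref{wkb} with $G=k^{-2}$, and for bounded $B$ it follows by compactness. So \eqref{var} gives $C\,\partial_e\vartheta\ge\lambda^2L^2/B=B/L^m\asymp\partial_e\tau$.

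Consequently, the two assumptions on $\tau$ in \eqref{cmax} make $2\vartheta-(n+1)\pi$ respectively positive and negative, with modulus exceeding the errors $O(\eps)$ above. Since phases keep their order, \eqref{cmax} follows.

\subsection{The whole period}\label{sglob}
For $a\le a_2-1$, Lemma~\ref{wkb} and \eqref{cl} show that $\rot(\lambda,a)$ and $\rot M_\eta-N\eta$ both equal $\lambda F(a)+O(1/\lambda)$. By compactness, it remains to treat a small neighbourhood of each $a_*\in[a_2-1,a_1]$.

Surround the points where $g=a_*$ by the intervals of \S\ref{red}. On the remaining arcs $|g-a|\ge1/C$. On an allowed arc, the phase increases by $\lambda\int\sqrt{g-a}+O(1/\lambda)$. By \eqref{cl} we have, up to $O(1/\lambda)$:
\begin{itemize}
\item $K(b_c)=0$ if $g(c)\ne a_*$;
\item $A_j$ is the identity if $g(c_j)>a_*$;
\item $\Theta_j(\lambda F_j)=\lambda F_j$ if the maximum of the cell exceeds $a_*$.
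\end{itemize}

Call a minimum \emph{deep} if $g(c_j)<a_*$. If there are no deep minima, we compose the inequalities \eqref{cmin} along a solution, and the lemma follows by monotonicity.

Otherwise the deep minima divide the line into blocks of cells. For the block from $c_i$ to $c_{j+1}$ put
\[
G_\eta=T_{\Phi_j+\eta}\circ A_j\circ\dots\circ A_{i+1}\circ T_{\Phi_i+\eta}.
\]
For a suitable $C_1$ and all integers $n$ we claim that
\begin{equation}\label{block}
\begin{aligned}
G_{-C_1\eps}(\tfrac\pi4)\ge n\pi-\tfrac\pi4,\quad\theta(c_i)\ge0\quad&\Longrightarrow\quad\theta(c_{j+1})\ge n\pi,\\
G_{C_1\eps}(\tfrac\pi4)\le n\pi+\tfrac{3\pi}4,\quad\theta(c_i)\le\tfrac\pi2\quad&\Longrightarrow\quad\theta(c_{j+1})\le n\pi+\tfrac\pi2 .
\end{aligned}
\end{equation}

If $g\le a_*$ on the block, it is a single cell. Then \eqref{block} follows from \eqref{cmax} and the definition of $\Theta$, or is immediate if the whole cell is forbidden.

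In the other case, $g$ crosses the level $a_*$ once near each end of the block, and in between it can touch this level only at minima. Take the solution with $\theta(c_i)=0$ or $\pi/2$, and follow it through the first crossing by \eqref{codd} and through the minima by \eqref{cmin}. Just before the last crossing, consider its phase plus the remaining action, minus the function $K$ of that crossing. This quantity lies between $G_{-C\eps}(\pi/4)$ and $G_{C\eps}(\pi/4)$. By the reflected form of \eqref{codd}, the same quantity is $n\pi-\pi/4+O(\eps)$ for the solution with $\theta(c_{j+1})=n\pi$. It is $n\pi+3\pi/4+O(\eps)$ for the solution with $\theta(c_{j+1})=n\pi+\pi/2$. Comparison of the phases gives \eqref{block}.

At a deep minimum, the graph of $A_j$ passes within $C/\lambda$ of $(-\frac\pi4,\frac\pi4)$ and $(\frac{3\pi}4,\frac\pi4)$. These points come from the odd and even solutions and \eqref{cl}. Therefore
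\begin{equation}\label{deep}
|A_j(\phi)-n\pi-\tfrac\pi4|\le C/\lambda\qquad\text{for}\quad|\phi-n\pi-\tfrac\pi4|\le\tfrac\pi2-C/\lambda .
\end{equation}

Follow a solution and an orbit of $M_{-C_2\eps}$ together, where $C_2$ is much larger than $C_1$. Suppose that at a deep minimum the true phase is at least $n\pi$, while the model phase just after the corresponding $A_j$ is at most $n\pi+\pi/4+C/\lambda$. Choose $n'$ with
\[
n'\pi-\tfrac\pi4\le G_{-C_1\eps}(n\pi+\tfrac\pi4)<n'\pi+\tfrac{3\pi}4 .
\]
The map $G_\eta$ begins and ends with a translation, and $\eps\ge1/\lambda$. So \eqref{block} and \eqref{deep} show that the same two inequalities hold with $n'$ at the next deep minimum. By induction, $\rot M_{-C_2\eps}\le\rot(\lambda,a)$. The second line of \eqref{block} gives the upper bound in the same way. The lemma is proved.

\section{Proof of the theorem}

\subsection{Proof of assertion (1)}
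By Floquet theory \cite{MW,JM}, $\rot(\lambda,a)=2\pi p$ exactly when $\mu_{2p-1}\le0\le\mu_{2p}$, where $\mu_{-1}=-\infty$. The rotation number is larger if $\mu_{2p}<0$ and smaller if $\mu_{2p-1}>0$. For a circle map, $\rot M>2\pi p$ is equivalent to $\min(M(\phi)-\phi)>2\pi p$.

Let $\lambda=\lambda_+(a,p)$. The lemma on the spectrum gives $\min(M_{-C\eps}(\phi)-\phi)\le2\pi p$. Applied at any $\lambda'>\lambda$, it gives $\min(M_{C\eps}(\phi)-\phi)>2\pi p$. Letting $\lambda'\to\lambda$, we obtain $|\eta_+|\le C\eps$. For $\lambda_-(a,p)$ use maxima and $\lambda'<\lambda$. The formula for $N=1$ follows from \eqref{graph}.

\subsection{Proof of assertion (2)}
Only \eqref{third} and the last sentence remain to be proved. For $a$ outside a neighbourhood of $a_2$, \eqref{third} follows from assertion (1).

Near $a_2$, write $q=x^2-e+\gamma x^3+\gamma_4x^4+\dots$ in the normalization of \S\ref{red}. Add the term $(29\gamma^2/288-\gamma_4/8)y^3$ to the polynomial \eqref{Pmap}. This removes $y^4$ from $P'^2q(P)$, and
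\[
\tfrac12\{P,y\}=\psi_0+O(|y|),\qquad \psi_0=(7\gamma^2-12\gamma_4)/32 .
\]
The lowest terms left in $f$ are multiples of $ey^2$ and $e^2$. Thus \eqref{ord} holds with $\rho^\sigma$ replaced by $L_0^2+\rho^{2+\sigma'}$, where $\sigma'=\min(s-4,1)$. The proof of Lemma~\ref{map} applies with the same replacement, and gives
\[
\psi=\psi_0+O(L^2\zeta^{-2}+|\zeta|^{\sigma'})\qquad(|\zeta|\ge5L).
\]

Normalize $r_+^2+r_-^2=1$. By the proof of Lemma~\ref{apr}, this error term and the region $|\zeta|\le5L$ contribute $O(1/\lambda)$ to $\int\psi w^2$. For $\pm\zeta\ge5L$, Lemma~\ref{wkb} gives $r^2=r_\pm^2(1+O(\lambda^{-1}\zeta^{-2}))$. Write $w^2=r^2(1-\cos2\theta)/(2k)$ and use \eqref{osc} with $G=k^{-2}$. Since $\lambda L^2\ge1$, formula \eqref{dot} becomes
\[
\dot\phi_+=\eta_0+O(1/\lambda),\qquad \eta_0=\frac{\psi_0}{2\lambda}\ln\frac1L .
\]

So \eqref{cmin} holds with $T_{\eta_0}\circ A_b\circ T_{\eta_0}$ in place of $A_b$ and with $1/\lambda$ in place of $\eps$. The proof of assertion (1) then gives $R_\pm=-2\eta_0+O(1/\lambda)$. To return to the original variables, replace $\lambda$ by $\lambda\sqrt{g_2/2}$ and use
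\[
\gamma=\frac{g_3}{3g_2},\qquad \gamma_4=\frac{g_4}{12g_2},\qquad L^2\asymp\frac{1+|b|}\lambda .
\]
This yields \eqref{third}.

Stirling's formula gives $|bH_\pm'(b)|\le C/(1+|b|)$. Hence $H_\pm$ changes by $O(1/\lambda)$ if $b$ is replaced by $b'\asymp b$ with $b'/b=1+O(\lambda^{-1}+|a-a_2|)$. This covers evaluation at $\lambda_p^0$, because $\lambda_p^0/\lambda=1+O(1/p)$ and $p\asymp\lambda$ for $a$ near $a_2$. It also covers the action integral used as the argument of $H_\pm$ in \cite{P}.

\subsection{Proof of assertion (3)}
If $\nu=1$, take $g=2-\cos x$ and $a=a_2$. The coefficient in \eqref{third} is then $-\sqrt2/64$.

Let $\nu<1$, that is, $\sigma<1+m/2$. We take $g=x^m+f$ near $0$, where $f=|x|^{m+\sigma}$. The exception is the case of even $m\ge4$ and $s>m+1$, where we take $f=x^{m+1}$. Put $a=Eh^m$ with a small fixed $E$, so that $L=h$ and $h^\sigma=\lambda^{-\nu}$.

\emph{The first correction to the phase.} In the variable $y=\zeta/h$ put
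\[
q_0=y^m-E,\qquad \mathcal Lv=vq_0'+2v'q_0+\tfrac12v''' .
\]
Linearizing \eqref{liou} and \eqref{psi} in $h^\sigma$ gives
\[
h^{2-\sigma}\psi(hy)\to f-\mathcal Lv,\qquad v=\frac{\chi}{2\sqrt{q_0}}\int_{y_*}^y\frac f{\sqrt{q_0}},
\]
where $y_*=\zeta_*/h$.

Choose a solution $W$ of \eqref{model}, analytic in $E$, as follows. For odd $m$ it decays at $-\infty$. For even $m$ and even $f$ it is odd. For odd $f$ it satisfies $W(0)=W'(0)=1$. Let $r_\pm$ be its limiting amplitudes, with $r_-=0$ for odd $m$.

Consider the solutions in the deformations of \S\S\ref{smin} and \ref{sodd}; for even $m$, let $\phi_++\phi_-$ tend to its value for $W$. After rescaling and normalization they converge to $W$, uniformly in $t$. Indeed, the coefficients converge locally uniformly, and Lemmas~\ref{wkb} and~\ref{apr} control the tails. The bounds \eqref{psib} and \eqref{wb} allow dominated convergence. Hence the deformation changes the outgoing phase by
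\begin{equation}\label{shift}
(j_E+o(1))\lambda^{-\nu},\qquad j_E=\frac{J(E)}{r_+^2+r_-^2},\qquad J(E)=\int_{\mathbb R}(f-\mathcal Lv)W^2\,dy .
\end{equation}

\emph{The function $J$ is nonzero for some arbitrarily small $E$.} We use the identity
\[
(\mathcal Lv)W^2=\bigl(v(W'^2+q_0W^2)-v'WW'+\tfrac12v''W^2\bigr)' .
\]
It shows that the integral of $\mathcal L(\chi q_0^{-1/2})W^2$ over $\pm y>0$ equals $\pm r_\pm^2$. Moving the lower limit in $v$ to $\pm3$, we obtain
\[
J=J^*-\tfrac12(r_+^2\pm r_-^2)\,I,\qquad I(E)=\int_{y_*}^3\frac f{\sqrt{q_0}},
\]
where $J^*$ is $J$ with the new lower limits, and the sign is the parity of $f$.

For any $\beta>0$ and complex $E$ close enough to $0$, the Liouville--Green estimate gives $|W|^2\le C|y|^{-m/2+\beta}$ on the allowed half-axes. There the integrand of $J^*$ is $O(|y|^{\sigma-2-m/2+\beta})$. So $J^*$, and likewise $r_\pm^2$, are analytic near $E=0$. The factor $r_+^2\pm r_-^2$ is nonzero at $E=0$; for the minus sign it is a positive multiple of $\sin\omega$, and \eqref{om} applies.

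For $E>0$, with $\varkappa=(1+\sigma)/m\in(0,\frac32)$,
\[
I(E)=\frac1m\int_0^1(E+z)^\varkappa z^{-1/2}\,dz+\text{an analytic function}.
\]
Thus $I''$ is unbounded as $E\downarrow0$, unless $\varkappa=1$. In that case $m=2$ and $s=3$, and we use $E<0$. Then $I=\frac12\int_0^9z(z-E)^{-1/2}dz$, and $I''$ is again unbounded. In all cases we can fix a small $E$ with $j_E\ne0$.

\emph{Examples with $f=|x|^{m+\sigma}$.} Take $g$ with one minimum and one maximum, symmetric about both. For even $m$, let $0$ be the minimum. For odd $m$, let $0$ and its mirror image lie between the extrema. Elsewhere let $g$ be smooth, with no degenerate critical points.

A solution vanishing at the minimum is periodic if its phase at the maximum is $\pi p$. By \eqref{shift} and Lemma~\ref{wkb}, this condition is
\[
\Phi_1=2\pi p+H_\od(b_{c_1})-(2j_E+o(1))\lambda^{-\nu}.
\]
By continuity, it is met on the curve $a=Eh^m$ for every large $p$. Since $H_\od<H_\ev$ with a fixed gap, by \eqref{om} or \eqref{cl}, the eigenvalue is $\lambda_-(a,p)$. Therefore $\eta_-\sim2j_E\lambda^{-\nu}$.

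\emph{Examples with $f=x^{m+1}$, $m\ge4$ even.} Take a smooth $g$ with two minima, one at $0$ and the other at a negative level. Let every critical point except $0$ be nondegenerate. Number the cells to the left and right of $0$ by $1$ and $2$, and arrange that $F_1/F_2$ is irrational at $a=0$.

Let $\tilde A$ be the exact map $\phi_-\mapsto\phi_+$ of \S\ref{smin}, and put
\[
Y_n=(\Phi_1+\tfrac\pi4,\ n\pi+\tfrac{3\pi}4-\Phi_2).
\]
There is one block per period, and all errors in \S\ref{sglob} that do not come from $x=0$ are $O(1/\lambda)$. By the proof of \eqref{block}, $\rot(\lambda,a)\ge(n+1)\pi$ if $Y_n$ lies below the graph of $\tilde A$ at distance greater than $C/\lambda$. If it lies that far above the graph, then $\rot(\lambda,a)\le n\pi$. By \eqref{deep}, the same holds for $\rot M_\eta$ and the graph of $T_\eta\circ A_b\circ T_\eta$, which is the graph of $A_b$ translated by $(-\eta,\eta)$. So for $\lambda=\lambda_n$ and $\eta=\eta_\pm$, the point $Y_n$ is within $C/\lambda$ of both graphs.

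On the curve $a=Eh^m$ we have
\[
\Phi_i=\lambda F_i|_{a=0}+\int_0^\infty\bigl(\sqrt{(y^m-E)_+}-y^{m/2}\bigr)\,dy+o(1).
\]
By Kronecker's theorem, the points $Y_n$ cross the graph, for arbitrarily large $\lambda$, arbitrarily near the point corresponding to $W$ modulo $(\pi,\pi)$. Each such crossing gives an eigenvalue, and there \eqref{shift} yields $\eta_\pm\sim j_E\lambda^{-\nu}$. The theorem is proved.

\medskip
We close with a remark on boundary conditions. Popov \cite{P} suggested that the functions \eqref{H} govern the transition whatever boundary conditions are imposed. This is true in the following sense. The connection formula \eqref{cmin} holds for every real solution, and by \eqref{graph} the map $A_b$ at a nondegenerate minimum is determined by $H_+$ and $H_-$.

\begin{thebibliography}{99}
\bibitem{P} D.~A. Popov, \emph{Asymptotic behaviour of the positive spectrum of a family of periodic Sturm--Liouville problems under continuous passage from a definite problem to an indefinite one}, Izv. Math. \textbf{73} (2009); arXiv preprint, 2006.
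\bibitem{O1} F.~W.~J. Olver, \emph{Second-order linear differential equations with two turning points}, Philos. Trans. Roy. Soc. London A \textbf{278} (1975), 137--174.
\bibitem{M} C. M\"arz, \emph{Spectral asymptotics for Hill's equation near the potential maximum}, Asymptotic Anal. \textbf{5} (1992), 221--267.
\bibitem{B} P.~M. Bleher, \emph{Semiclassical quantization rules near separatrices}, Comm. Math. Phys. \textbf{165} (1994), 621--640.
\bibitem{CP} Y. Colin de Verdi\`ere and B. Parisse, \emph{Singular Bohr--Sommerfeld rules}, Comm. Math. Phys. \textbf{205} (1999), 459--500.
\bibitem{C} Y. Colin de Verdi\`ere, \emph{Singular Lagrangian manifolds and semiclassical analysis}, Duke Math. J. \textbf{116} (2003), 263--298.
\bibitem{KS} K.~U. Kristiansen and P. Szmolyan, \emph{A dynamical systems approach to WKB-methods: The eigenvalue problem for a single well potential}, arXiv:2501.10707.
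\bibitem{DMY} J. Dong, P.~D. Miller and G. Young, \emph{Rigorous methods for Bohr--Sommerfeld quantization rules}, arXiv:2505.05342.
\bibitem{L} R.~E. Langer, \emph{On the asymptotic solutions of ordinary differential equations, with an application to the Bessel functions of large order}, Trans. Amer. Math. Soc. \textbf{33} (1931), 23--64.
\bibitem{O2} F.~W.~J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.
\bibitem{JM} R. Johnson and J. Moser, \emph{The rotation number for almost periodic potentials}, Comm. Math. Phys. \textbf{84} (1982), 403--438.
\bibitem{Z} M. Zhang, \emph{The rotation number approach to eigenvalues of the one-dimensional $p$-Laplacian with periodic potentials}, J. London Math. Soc. \textbf{64} (2001), 125--143.
\bibitem{MW} W. Magnus and S. Winkler, \emph{Hill's Equation}, Interscience, 1966.
\bibitem{Co} A. Constantin, \emph{A general-weighted Sturm--Liouville problem}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{24} (1997), 767--782.
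\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Chapter 12.
\end{thebibliography}
\end{document}
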